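\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ZX}{\mathbb Z\langle X\rangle}

\title[Torsion-free Lie nilpotent rings]{Which universal Lie nilpotent associative rings are torsion-free?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T^{(n)}$ be the ideal of a free unitary associative ring generated by all commutators of length $n$. Krasilnikov proved that the quotient by $T^{(4)}$ has additive torsion if and only if there are at least five generators. We settle the same question for every $n$. The additive group of $\Z\langle x_1,\dots,x_m\rangle/T^{(n)}$ is free abelian if and only if $n\le 3$, or $m\le 4$, or $n=5$ and $m\le 6$. In every other case it contains an element of order $3$. We also find the whole torsion subgroup for $n=5$, where none was expected. It is an elementary abelian $3$-group that first appears in degree $7$.
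\end{abstract}

\maketitle

\section{Introduction}

Let $X=\{x_1,x_2,\dots\}$ and $X_m=\{x_1,\dots,x_m\}$, and let $\ZX$ be the free unitary associative ring on $X$. Commutators are left-normed. Write $T^{(n)}$ for the ideal generated by all $[a_1,\dots,a_n]$ with $a_i\in\ZX$, and put $T^{(n)}_m=T^{(n)}\cap\Z\langle X_m\rangle$.

The additive group of $\ZX/T^{(n)}$ is free abelian for $n=2$ and, by \cite[Proposition 3.2]{BEJKL}, for $n=3$. Krasilnikov \cite{Kr} showed that $[x_1,x_2,x_3][x_4,x_5]$ has order $3$ modulo $T^{(4)}$, whereas $\Z\langle X_m\rangle/T^{(4)}_m$ is torsion-free for $m\le4$. Deryabina and Krasilnikov \cite[Theorem 1.2]{DK15} then proved that the elements
\begin{equation}\label{basis}
x_{j_1}\cdots x_{j_l}[x_{i_1},x_{i_2}]\cdots[x_{i_{2k-1}},x_{i_{2k}}][x_{i_{2k+1}},x_{i_{2k+2}},x_{i_{2k+3}}],
\end{equation}
where $l\ge0$, $k\ge1$, $j_1\le\dots\le j_l$ and $i_1<\dots<i_{2k+3}$, form an $\mathbb F_3$-basis of the torsion subgroup of $\ZX/T^{(4)}$.

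For larger $n$ there are computations in low degrees by Cordwell, Fei and Zhou \cite[Appendix]{CFZ}. They led to the expectation that $\ZX/T^{(n)}$ has $3$-torsion for all $n\ge6$ and no torsion for $n=5$. Both questions are recorded as open in \cite{DK19}, and the second also in \cite{DK15}. Our main result answers them for every number of generators.

\begin{theorem}\label{main}
Let $m\ge1$ and $n\ge2$. The additive group of $\Z\langle X_m\rangle/T^{(n)}_m$ is free abelian if and only if
\[
n\le3,\qquad\text{or}\qquad m\le4,\qquad\text{or}\qquad n=5\text{ and }m\le6 .
\]
In all other cases it contains an element of order $3$.
\end{theorem}

\begin{corollary}
The additive group of $\ZX/T^{(n)}$ is torsion-free only for $n\le3$.
\end{corollary}

Two cases can be described more precisely. Give a Lie monomial of length $l$ in the generators the \emph{weight} $l-1$. Let $W_k$ be the span of the products of Lie monomials of total weight at least $k$. Then $T^{(k+1)}\subseteq W_k$, and the quotient by $W_k$ is free abelian by the Poincar\'e--Birkhoff--Witt (PBW) theorem.

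\begin{theorem}\label{four}
In $\Z\langle X_4\rangle$ we have $T_4^{(2j)}=W_{2j-1}$ for all $j\ge1$. The group $W_{2j}/T_4^{(2j+1)}$ is free abelian with basis
\[
x_1^{e_1}x_2^{e_2}x_3^{e_3}x_4^{e_4}\bigl[[x_1,x_2][x_3,x_4],x_{a_1},x_{b_1},\dots,x_{a_{j-1}},x_{b_{j-1}}\bigr],
\]
where $e_i\ge0$, $a_i\le b_i$, and the pairs $(a_i,b_i)$ are in non-decreasing lexicographic order.
\end{theorem}

\begin{theorem}\label{five}
The natural map $\ZX/T^{(5)}\to\ZX/T^{(4)}$ sends the torsion subgroup isomorphically onto the elementary abelian $3$-group spanned by the elements \eqref{basis} with $k\ge2$. In particular, $T^{(4)}/T^{(5)}$ is free abelian.
\end{theorem}

The tables in \cite{CFZ} concern the quotients $T^{(n)}/T^{(n+1)}$. The last assertion explains why they do not reveal the torsion for $n=5$. We do not determine the whole torsion subgroup when $n\ge6$ and $m\ge5$.

\begin{remark}
If $6$ is invertible and $k$ is odd, then $T^{(k)}T^{(l)}\subseteq T^{(k+l-1)}$ \cite{SS,BJ}. Inverting $3$ is enough \cite{DK19}. For three generators over a field of characteristic $\ne2,3$ the parity condition can be dropped \cite{Pch}. A main step below removes the denominator $3$ for four generators. It follows the approach of Bapat and Jordan \cite{BJ}, and the obstruction it has to overcome comes from de Rham cohomology, like the torsion found in \cite{BEJKL}. The test algebra in Section 6 is a noncommutative variant of the Fedosov product used in \cite{FS}.
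\end{remark}

\section{Proof of Theorem 1.1}

Put $y=x_5$ and define $f_n$ for $n=4$ and $n\ge6$ by
\begin{gather*}
f_4=[x_1,x_2,x_3][x_4,y],\qquad f_{n+2}=[f_n,y,y],\\
f_7=\bigl[[x_1,x_2][x_3,y],[y,x_4],y,y\bigr]-\bigl[[x_1,x_2][x_4,y],[y,x_3],y,y\bigr].
\end{gather*}

\begin{proposition}\label{examples}
The order of $f_n$ modulo $T^{(n)}$ is finite and divisible by $3$.
\end{proposition}

The ideals $T^{(n)}$ are multihomogeneous. Hence $\Z\langle X_m\rangle/T_m^{(n)}$ is the direct sum of those multihomogeneous components of $\ZX/T^{(n)}$ that involve only $X_m$. These components are finitely generated, so the sum is free abelian as soon as it is torsion-free.

The case $n\le3$ is known. Theorem \ref{four} covers $m\le4$. Theorem \ref{five} covers $n=5$, because the elements \eqref{basis} with $k\ge2$ require exactly $m\ge7$. Proposition \ref{examples} covers all remaining pairs. Thus Theorem \ref{main} follows from these three statements, which are proved in Sections 4--6.

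\section{Auxiliary results}

By the PBW theorem, $P=\bigoplus_kP_k$ with $P_k=W_k/W_{k+1}$ is the free Poisson ring, that is, the symmetric algebra of the free Lie ring $L$. We denote its left-normed brackets by braces. Let $O=P_0$ be the polynomial ring on the generators, and put
\[
\gamma_1=O,\qquad\gamma_{k+1}=\{\gamma_k,O\},\qquad I^{(k)}=O\gamma_k .
\]
Then $I^{(k)}$ is the image of $T^{(k)}$ in $P_{k-1}$. Unless stated otherwise, $\equiv$ between elements of $P_{k-1}$ means congruence modulo $I^{(k)}$. We keep this notation after extending scalars.

For $c\in\gamma_l$, the operator $\{\,\cdot\,,c\}$ is a linear combination of operators $\{\,\cdot\,,a_1,\dots,a_l\}$ with $a_i\in O$. Every derivation of $O$ extends to a derivation of both operations of $P$, and the extension preserves $P_k$, $\gamma_k$ and $I^{(k)}$. The Leibniz rule gives
\begin{equation}\label{cyc}
\{uv,w\}+\{vw,u\}+\{wu,v\}=0\qquad(u,v,w\in P).
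\end{equation}

\begin{lemma}\label{basic}
{\rm(i)} $P_{k+1}=O\{P_k,O\}$.

{\rm(ii)} For $c\in\gamma_k$, the product $\{c,a\}\{b,e\}$ is alternating in $a,b,e\in O$ modulo $I^{(k+2)}$.
\end{lemma}

\begin{proof}
(i) The group $P_{k+1}$ is spanned by products $\{c,x_i\}u$ with $c$ a Lie monomial. Use $\{c,x_i\}u=\{cu,x_i\}-c\{u,x_i\}$ and induction on the length of $c$.

(ii) We have $\{c,a\}\{b,a\}=\{c,ab,a\}-a\{c,b,a\}-b\{c,a,a\}$.
\end{proof}

Consider the condition
\begin{equation}\label{prod}
\gamma_k\gamma_l\subseteq I^{(k+l-1)}\quad\text{for all odd $k$ and all $l$.}
\end{equation}
By \cite[Theorem 1.1]{DK19}, it holds once $3$ is inverted. For $x,y\in O$ define
\[
E(x,y)u=\{u,x,y\},\qquad F(x,y)=E(x,y)-E(y,x).
\]

\begin{lemma}\label{conseq}
Assume \eqref{prod}, and let $a,x,y,z\in O$.

{\rm(i)} $\{I^{(k)},O,O\}\subseteq I^{(k+2)}$ for all $k$.

{\rm(ii)} If $u\in I^{(k)}$ and $c\in\gamma_l$ with $k,l$ odd, then $\{u,a\}\{c,a\}\equiv0$.

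{\rm(iii)} If $c\in\gamma_{2j}$ and $r\in\gamma_l$ with $l$ odd, then
\[
c\{r,\{x,y,z\}\}\equiv E(y,z)(c\{r,x\})-E(x,z)(c\{r,y\})-F(x,y)(c\{r,z\}).
\]
In particular,
\begin{equation}\label{star}
c\{x,y,z,a\}\equiv E(y,z)(c\{x,a\})-E(x,z)(c\{y,a\})-F(x,y)(c\{z,a\}).
\end{equation}
\end{lemma}

\begin{proof}
(i) For $c\in\gamma_k$, apply \eqref{prod} and Lemma \ref{basic}(ii) to
\begin{equation}\label{leib}
\{ac,x,y\}=a\{c,x,y\}+\{a,x,y\}c+\{c,x\}\{a,y\}+\{c,y\}\{a,x\}.
\end{equation}

(ii) We have $\{u,a\}\{c,a\}=\{ua,c,a\}+\{uc,a,a\}-a\{u,c,a\}-c\{u,a,a\}$. Each term is $\equiv0$ by (i) and \eqref{prod}.

(iii) By \eqref{prod}, the left side is congruent to
\[
\{cr,\{x,y,z\}\}=\{cr,x,y,z\}-\{cr,y,x,z\}-\{cr,z,x,y\}+\{cr,z,y,x\},
\]
and $\{cr,x\}\equiv c\{r,x\}$. Now use (i).
\end{proof}

In multilinear calculations we use the standard passage to odd variables. An expression written in $\theta_1,\dots,\theta_d$ stands for the same expression in $x_1,\dots,x_d$, multiplied by the sign of the permutation in which the indices occur. The $\theta_i$ then obey the sign rules for odd elements of a superalgebra, and skew-symmetry becomes symmetry. We write $t_{ij}=t_{ji}$ for the bracket or commutator of $\theta_i$ and $\theta_j$.

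\section{Proof of Proposition 2.1}

The polynomial $f_n$ lies in $W_{n-1}$ and has degree $n+1$. In that degree $W_n$ consists of Lie elements, so it is contained in $T^{(n)}$. We may therefore regard $f_n$ as an element of $P_{n-1}$ and compute its order modulo $I^{(n)}$.

\begin{lemma}
Over $\Q$ we have $f_n\equiv0$.
\end{lemma}

\begin{proof}
By \eqref{prod} and Lemma \ref{conseq}(i), only $f_7$ needs attention. Put $\sigma_i=\{x_1,x_2\}\{x_i,y\}$ and $\ell_i=\{x_i,y,y,y\}$. For $1\le k\le4$ let
\[
A_k=\{\sigma_3,y,\dots,x_4,\dots,y\}-\{\sigma_4,y,\dots,x_3,\dots,y\},
\]
where $\sigma_i$ is followed by four letters, all equal to $y$ except the $k$-th. Thus $f_7=A_2-A_1$. For $c\in\gamma_{2j}$, formula \eqref{star} gives
\begin{equation}\label{ell}
c\,\ell_i\equiv E(y,y)(c\{x_i,y\}).
\end{equation}
In particular, $\{x_k,y\}\ell_i\equiv0$.

Consider $\ell_1\{x_3,x_4,y,x_2\}$, and note that $\{x_1,y\}\{x_i,x_2\}\equiv-\sigma_i$. Expanding first the second factor by \eqref{star} and then the first by \eqref{ell}, we get $-A_3$. Expanding in the opposite order, we get $-A_1$. Hence $A_1\equiv A_3$.

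Next apply \eqref{cyc} to $\{x_1,x_2\}$, $\{x_3,y\}$ and $\ell_4$. By \eqref{ell},
\[
\{\sigma_3,\ell_4\}+\{\sigma_4,y,y,\{x_3,y\}\}\equiv0.
\]
Subtracting the same relation with $3$ and $4$ interchanged, we obtain
\[
(A_1-3A_2+3A_3-A_4)-(A_3-A_4)\equiv0 .
\]
Therefore $3(A_1-A_2)\equiv0$.
\end{proof}

\begin{lemma}
Over $\Z$ we have $f_n\notin I^{(n)}+3P$.
\end{lemma}

\begin{proof}
Let $R$ be the free supercommutative $\mathbb F_3$-algebra on odd generators $\alpha,\alpha'',\beta,\beta''$ and even generators $\alpha',\beta'$. Define
\[
\{\alpha,\alpha\}=\alpha',\quad\{\alpha',\alpha\}=\alpha'',\quad\{\beta,\beta\}=\beta',\quad\{\beta',\beta\}=\beta'',
\]
and let all other unordered pairs of generators have bracket zero. The only non-trivial instances of the super Jacobi identity on generators read $3\alpha''=3\beta''=0$. So the even part of the tensor product of $R$ with a Grassmann algebra on $e_1,\dots,e_4$ is a Poisson algebra. Map $P$ to it by $x_i\mapsto e_i\alpha$ $(i\le4)$ and $y\mapsto\alpha\beta$.

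Give $\alpha,\alpha',\alpha'',\beta,\beta',\beta''$ the degrees $-1,0,1,0,2,4$, and give each $e_i$ degree $0$. The bracket raises degrees by $2$. Every monomial has degree at least $-1$, and those of degree $-1$ are divisible by $\alpha$. Hence a bracket of $n$ elements has degree at least $n-2$. It follows that, in the image of any element of $I^{(n)}$, all monomials of degree $n-3$ are divisible by $\alpha$.

We now omit signs and the factors $e_i$. The image of $f_4$ is $\alpha'\alpha''\beta$. Each application of $E(y,y)$ multiplies it by $\alpha'\beta'$. So $f_{4+2j}$ maps to $(\alpha')^{j+1}(\beta')^j\alpha''\beta$.

For odd $n$, work modulo the central element $\alpha''$. Then $\sigma_3\mapsto(\alpha')^2\beta$ and $A_1\mapsto0$. Bracketing $(\alpha')^2\beta$ with the images of $y,x_4,y,y$ gives in turn
\[
(\alpha')^2\alpha\beta',\qquad(\alpha')^3\beta',\qquad(\alpha')^3\alpha\beta'',\qquad(\alpha')^4\beta''\beta .
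\]
The two terms of $A_2$ contribute equally. So $f_{7+2j}$ maps to $2(\alpha')^{j+4}(\beta')^j\beta''\beta$.

In both cases we have found a monomial of degree $n-3$ that is not divisible by $\alpha$.
\end{proof}

The two lemmas prove Proposition \ref{examples}.

\section{Proof of Theorem 1.3}

In this section $P$ has four generators.

\begin{proposition}\label{prodfour}
Condition \eqref{prod} holds over $\Z$.
\end{proposition}

\begin{proof}
It holds over $\Z[1/3]$, so it suffices to work over $\Z_{(3)}$. Put
\[
w(a,b,c,d,e)=\{a\{b,c,d\},e\}.
\]
Steps 1 and 2 establish identities valid for any number of generators.

\emph{Step 1: $w$ is alternating modulo $\gamma_4$.} It is skew-symmetric in $b,c$. It is skew-symmetric in $a,d$ because $a\{b,c,d\}+d\{b,c,a\}=\{b,c,ad\}$, and in $a,e$ by \eqref{cyc}. So in five odd variables its value $w_{bc}$ depends only on the unordered pair of indices in the second and third places. The Jacobi identity gives $w_{bc}+w_{cd}+w_{db}=0$. Add these relations for the triples $123$ and $124$, and subtract those for $134$ and $234$. This gives $2w_{12}=2w_{34}$. Thus disjoint pairs give equal values, and all the $w_{bc}$ coincide.

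\emph{Step 2: for all $a_i\in O$,}
\begin{equation}\label{six}
\sum_{i=1}^6(-1)^i\{w(a_1,\dots,\widehat{a_i},\dots,a_6),a_i\}\in\gamma_5 .
\end{equation}
As in the first lines of Step 1, the element
\[
\sigma=\{\theta_at_{bc},\theta_d\}=\theta_a\{\theta_b,\theta_c,\theta_d\}+t_{ad}t_{bc}
\]
is symmetric in its four indices modulo $\gamma_3$. Below, the arguments of $\sigma$ and $w$ are the variables not displayed.

In five variables put $\sigma_i=\{\sigma,\theta_i\}$. By \eqref{cyc}, modulo $\gamma_4$,
\begin{align*}
\sigma_1-w=\{t_{23}t_{45},\theta_1\}&=-\{\theta_1t_{45},t_{23}\}-\{\theta_1t_{23},t_{45}\}\\
&=-\sigma_2-\sigma_3-\sigma_4-\sigma_5 .
\end{align*}
So $w=\sum\sigma_i$. In six variables put $w_i=\{w,\theta_i\}$. Modulo $\gamma_5$ we obtain
\[
\sum_iw_i=\sum_{i<j}\{\sigma,t_{ij}\},\qquad\{\sigma,t_{12}\}=w_1+w_2+\{t_{34}t_{56},t_{12}\}.
\]
By \eqref{cyc}, the sum of $\{\sigma,t_{ij}\}$ over the three pairs of a perfect matching is $\sum w_i$. The fifteen pairs split into five perfect matchings. Hence $\sum w_i=5\sum w_i$, and \eqref{six} follows.

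\emph{Step 3: $\{I^{(3)},O,O\}\subseteq\gamma_5$.} By \eqref{cyc},
\[
w(a,b,c,d,ee')=w(ae,b,c,d,e')+w(ae',b,c,d,e).
\]
Write $w(a)=w(a,x_1,\dots,x_4)$. By Step 1, $w(a,g_1,\dots,g_4)$ equals $w(aJ)$ modulo $\gamma_4$, where $J$ is the Jacobian of $g_1,\dots,g_4$. Taking $a=1$ shows that $w(\partial g/\partial x_i)\in\gamma_4$. So, modulo $\gamma_4$, the module $\{I^{(3)},O\}$ is spanned by the $w(a)$ with $a$ a monomial all of whose four exponents are $2$ modulo $3$. Each such $w(a)$ has multidegree divisible by $3$.

For such an $a$, apply \eqref{six} to $a,x_1,x_2,x_3,x_4,x_1x_2$. In every term except $\{w(a),x_1x_2\}$, the value of $w$ has a multidegree not divisible by $3$, so it lies in $\gamma_4$. Thus $x_1x_2$ belongs to the set of all $v\in O$ with $\{I^{(3)},O,v\}\subseteq\gamma_5$. This set is stable under all derivations of $O$. It therefore contains $x_1$, and then all of $O$.

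\emph{Step 4: $\{I^{(k)},O\}\subseteq\gamma_{k+1}$ for odd $k\ge5$.} By Step 3 and induction, we may assume that $\{I^{(l)},O,O\}\subseteq\gamma_{l+2}$ for $l=3$ and $l=k-2$. For $c\in\gamma_{k-2}$ and $a,x,y\in O$, the Leibniz rule gives
\[
x\{c,y,a\}+\{a,x,y\}c=\{ac,x,y\}+\{c,xy,a\}-\{c,x,ay\}\in\gamma_k .
\]
So $I^{(k)}\subseteq\gamma_k+\gamma_3\gamma_{k-2}$. For $r\in\gamma_3$, identity \eqref{cyc} gives
\[
\{rc,a\}=-\{ra,c\}-\{ca,r\}\in\gamma_{k+1}.
\]

Finally, let $c\in\gamma_k$ with $k\ge3$ odd, and let $r\in\gamma_{l-1}$. By Steps 3 and 4,
\[
c\{a,r\}=\{ac,r\}-a\{c,r\}\in I^{(k+l-1)}
\]
unless $(k,l)=(3,2)$. In that case Step 1 shows that, modulo $I^{(4)}$, the product $\{b,c,d\}\{a,e\}$ is alternating in its five arguments. It is a derivation in the last argument, hence in each. It vanishes because there are only four generators.
\end{proof}

\begin{lemma}\label{oddweight}
For $j\ge1$ we have $P_{2j-1}=I^{(2j)}$ and $P_{2j}=I^{(2j+1)}+O\gamma_{2j}\gamma_2$.
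\end{lemma}

\begin{proof}
The first equality is clear for $j=1$. If it holds for $j$, then Lemma \ref{basic}(i) gives the second. Together with \eqref{prod} it also gives
\[
P_{2j+1}=I^{(2j+2)}+O\gamma_{2j}\gamma_2\gamma_2 .
\]
Let $c\in\gamma_{2j-1}$. By Lemma \ref{basic}(ii) and \eqref{prod}, the product $\{c,a_1\}\{a_2,a_3\}\{a_4,a_5\}$ is alternating in $a_1,\dots,a_5$ modulo $I^{(2j+2)}$. It is a derivation in each $a_i$, so it is $\equiv0$.
\end{proof}

By Lemmas \ref{oddweight} and \ref{basic}(i), $W_k\subseteq T_4^{(2j)}+W_{k+1}$ for all $k\ge2j-1$. In each fixed degree $W_k$ is eventually zero, so $T_4^{(2j)}=W_{2j-1}$. Consequently $W_{2j}/T_4^{(2j+1)}$ is isomorphic to
\[
N_j=P_{2j}/I^{(2j+1)} .
\]
The $O$-module $N_1$ is generated by $\omega=\{x_1,x_2\}\{x_3,x_4\}$. By Lemma \ref{conseq}(i), $E(x,y)$ induces maps $N_j\to N_{j+1}$. Put $E_{ab}=E(x_a,x_b)$.

\begin{lemma}\label{operators}
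The maps $E(x,y)\colon N_j\to N_{j+1}$ are $O$-linear. They are symmetric in $x,y$ and are derivations in each of $x,y$. They commute with one another. For $c\in\gamma_{2j}$,
\begin{equation}\label{rec}
\{c,v,z\}\{x,y\}\equiv E(v,z)(c\{x,y\})+E(v,x)(c\{y,z\})+E(v,y)(c\{z,x\}).
\end{equation}
The $O$-module $N_{j+1}$ is generated by the elements $\mu\omega$, where $\mu$ is a monomial of degree $j$ in the $E_{ab}$.
\end{lemma}

\begin{proof}
Fix $j\ge1$ and assume all the assertions that involve only $N_1,\dots,N_j$.

\emph{Step 1: generators of $N_j$.} For $c\in\gamma_{2i-1}$, let $c^{(k)}\in N_i$ be the class of $\{c,x_a\}\{x_b,x_e\}$, where $(k,a,b,e)$ is an even permutation. Thus $x_l^{(k)}=\delta_{kl}\omega$. For $i<j$, formula \eqref{rec} gives
\[
\{c,x_l,x_a\}^{(k)}=E_{al}c^{(k)}\quad(l\ne k),\qquad\{c,x_k,x_a\}^{(k)}=-\sum_{l\ne k}E_{al}c^{(l)} .
\]
Take $c=\{x_l,x_k,\dots,x_k\}$ with $l\ne k$ and $2r$ letters $x_k$. Then $c^{(l)}=E_{kk}^r\omega$ and $\{c,x_k,x_a\}^{(k)}=-E_{al}E_{kk}^r\omega$.

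Let $N_j^{(k)}$ be the submodule generated by all $c^{(k)}$ with $c\in\gamma_{2j-1}$. We have $N_1^{(k)}=N_1$. For $j>1$, the formulas above show that $N_j^{(k)}$ contains $\mu\omega$ for every monomial $\mu\ne E_{kk}^{j-1}$ of degree $j-1$. Hence $N_j=N_j^{(k)}+N_j^{(l)}$ for $k\ne l$. In particular,
\begin{equation}\label{span}
\gamma_{2j}\{x_a,x_b\}\text{ generates $N_j$ for any fixed $a\ne b$.}
\end{equation}

\emph{Step 2: $\gamma_3P_{2j}\equiv0$.} Let $c\in\gamma_{2j-1}$. Lemma \ref{conseq}(ii) with $u=\{x,y\}\{x,z\}\in I^{(3)}$ gives
\[
\bigl(\{x,y,a\}\{x,z\}+\{x,z,a\}\{x,y\}\bigr)\{c,a\}\equiv0 .
\]
Take $(x,y,z)=(x_3,x_1,x_2)$ and polarize in $a$ at $x_1,x_2$. By Lemma \ref{basic}(ii),
\[
\bigl(\{x_3,x_2,x_1\}-\{x_3,x_1,x_2\}\bigr)c^{(4)}\equiv0 .
\]
The first factor equals $\{x_1,x_2,x_3\}$, so this element annihilates $N_j^{(4)}$. The same holds after any permutation of the indices.

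Taking instead $(x,y,z,a)=(x_1,x_2,x_4,x_3)$ gives
\[
\{x_1,x_2,x_3\}c^{(2)}\equiv\pm\{x_1,x_4,x_3\}c^{(4)} .
\]
For $j>1$ choose $c=\{x_2,x_4,\dots,x_4\}$. Then $c^{(2)}=E_{44}^{j-1}\omega$, while $c^{(4)}=-E_{24}E_{44}^{j-2}\omega$ lies in $N_j^{(2)}$. So the right side vanishes, and $\{x_1,x_2,x_3\}$ annihilates all of $N_j$. Applying derivations $g\,\partial/\partial x_i$ for $i=1,2,3$ in turn, we may replace $x_1,x_2,x_3$ by arbitrary elements of $O$.

\emph{Step 3: $\gamma_{2j+1}P_2\equiv0$.} For $u=\{c,x_1\}\{x_1,x_3\}\in I^{(2j+1)}$, Lemma \ref{conseq}(ii) gives $\{u,x_2\}\{x_4,x_2\}\equiv0$. By Step 2 this says $\{c,x_1,x_2\}\omega\equiv0$. Hence $\{c,x_1,x_2\}P_2\equiv0$, and we apply derivations as before.

\emph{Step 4: linearity and symmetry.} For $u\in\gamma_{2j}\gamma_2$, Steps 2 and 3 give $\gamma_3u\equiv0$ and $\{u,O\}\gamma_2\equiv0$. Such elements $u$ generate $N_j$. The Leibniz rule now shows that $E(x,y)$ is $O$-linear on $N_j$ and is a derivation in $x$ and in $y$.

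Let $c\in\gamma_{2j}$ and $p=\{x,y\}$. Substituting $\{x,y,x,y\}=\{x,y,y,x\}$ into \eqref{star} gives $3F(x,y)(cp)\equiv0$. Also $2F(x,y)(cp)=\{c,p^2\}\equiv0$ by Lemma \ref{conseq}(i), since $p^2\in I^{(3)}$. By \eqref{span}, $F(x_a,x_b)=0$ on $N_j$, so $E$ is symmetric.

By \eqref{prod},
\[
\{c,v,z\}\{x,y\}\equiv E(v,z)(c\{x,y\})-c\{x,y,v,z\}.
\]
So \eqref{star} gives \eqref{rec}. Together with Lemma \ref{oddweight}, this proves the assertion about generators of $N_{j+1}$.

\emph{Step 5: commutativity on $N_{j-1}$, for $j>1$.} Let $c\in\gamma_{2j-2}$ and $r,r'\in\gamma_3$. We evaluate $c\{r,r'\}$ by Lemma \ref{conseq}(iii) followed by \eqref{star}, now with $F=0$. For $r=r'=\{x_a,x_b,z\}$ this gives
\[
[E(x_a,z),E(x_b,z)]\,(c\{x_a,x_b\})\equiv0 .
\]
By \eqref{span} for $j-1$, the commutator is zero. Polarization in $z$ gives $[E_{ak},E_{bl}]=-[E_{al},E_{bk}]$. Thus $[E_{ak},E_{bl}]=0$ whenever two of the four indices coincide.

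For $r=\{x_1,x_3,x_3\}$ and $r'=\{x_2,x_4,x_4\}$, the relation $c\{r,r'\}+c\{r',r\}=0$ now reduces to $[E_{24},E_{13}](c\{x_3,x_4\})\equiv0$. Apply \eqref{span} again and permute the indices.
\end{proof}

It remains to show that the elements $\mu\omega\in N_j$ are independent over $O$. Suppose that $\sum g_\mu\,\mu\omega\equiv0$. A translation $x_i\mapsto x_i+\lambda_i$ with $\lambda\in\Z^4$ preserves $I^{(2j+1)}$ and fixes each $\mu\omega$. Translating and taking the component of degree $2j+2$, we get $\sum g_\mu(\lambda)\mu\omega\equiv0$. So it suffices to prove independence over $\Z$. In degree $2j+2$, the group $I^{(2j+1)}$ is spanned by products $x_a\ell$ with $\ell\in L$ and by brackets $\{x_ax_b,x_{i_1},\dots,x_{i_{2j}}\}$.

Let $s_{ab}=s_{ba}$ be indeterminates. Let $U$ be the free $\Z[s_{ab}]$-module on $e_0,\dots,e_4$, with the symmetric form
\[
(e_0,e_0)=1,\qquad(e_0,e_a)=0,\qquad(e_a,e_b)=s_{ab}\qquad(a,b\ge1).
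\]
The orthogonal Lie algebra $\Lambda^2U$ acts on $U$ by $(u\wedge v)z=(v,z)u-(u,z)v$. Map $L$ to it by $x_a\mapsto e_a\wedge e_0$. Exterior multiplication gives an $L$-equivariant map $S^2L\to\Lambda^4U$.

This map kills $x_ax_b$, hence all the brackets above, and it sends $x_a\ell$ into $e_0\wedge\Lambda^3U$. It sends $\omega$ to $e_1\wedge\dots\wedge e_4$, on which $E_{ab}$ acts as multiplication by $-s_{ab}$. So the elements $\mu\omega$ are independent, and Theorem \ref{four} is proved.

\section{Proof of Theorem 1.4}

We return to $\ZX$. Let $V$ be the span of $X$, and let $\Gamma$ be the image modulo $T^{(5)}$ of the subring generated by the Lie monomials of length at least $2$. Then $\ZX/T^{(5)}$ is the direct sum of the groups $x_{j_1}\cdots x_{j_l}\Gamma\cong\Gamma$ with $j_1\le\dots\le j_l$ \cite[Section 2]{DK15}. In view of the basis \eqref{basis}, it suffices to prove the following.

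\begin{proposition}\label{proper}
A multihomogeneous component of $\Gamma$ of degree $d$ is torsion-free unless it is multilinear and $d\ge7$ is odd. In that case its torsion subgroup has order $3$ and is non-zero modulo $T^{(4)}$.
\end{proposition}

In degrees $d\le5$ we have $T^{(5)}=W_4$, so assume $d\ge6$. We use the inclusion $T^{(3)}T^{(3)}\subseteq T^{(5)}$ of da Costa and Krasilnikov \cite[Lemma 2.1]{CK}. As in Section 3, the identity
\[
[u,ab,a]=[u,a,a]b+[u,a][b,a]+a[u,b,a]
\]
and the associative form of \eqref{leib} yield
\begin{equation}\label{rel5}
[u,a,b]\in T^{(5)},\qquad[u,a][a,b]\in T^{(5)}\qquad(u\in T^{(3)}).
\end{equation}

Let $\mathfrak i$ be the ideal of the symmetric algebra $S(\Lambda^2V)$ generated by the products $[x,y][x,z]$ with $x,y,z\in V$. Modulo $T^{(3)}$, the $2$-commutators generate the torsion-free ring $S(\Lambda^2V)/\mathfrak i=\Lambda^{\rm even}V$ \cite[Propositions 3.1, 3.2]{BEJKL}. So, in a product with an element of $T^{(3)}$, we may treat $2$-commutators as exterior products. In multilinear formulas we often omit such a factor $t_{ij}\cdots t_{kl}$ in the unused variables.

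For odd $d$, the degree $d$ part $\Gamma_d$ is spanned by products of one $3$-commutator and $2$-commutators. For even $d$, it is spanned by products of $2$-commutators together with the subgroup $\Sigma$ spanned by products of one $4$-commutator and $2$-commutators. We call a variable \emph{simple} if it has degree $1$ in the component considered.

\subsection*{Lower bounds for the ranks}
Take the free associative $\Q$-superalgebra on odd $\eta_i$ and even $\xi_i$, and let $J$ be the ideal generated by its supercommutators. Let $Q$ be the quotient in which $J$ is supercentral and $J^2=0$. Adjoin an odd element $D$ with $D^2=\frac12$ that supercommutes with $Q$.

Supercommutators of lengths $2,3,4$ in $Q\oplus DQ$ lie in $Q+DJ$, $J+DJ$ and $J$ respectively. Those of length $5$ vanish. Substitute $\theta_i\mapsto\eta_i+D\xi_i$ in a multilinear element of $\Gamma_d$, and call the component in $Q$ its \emph{symbol}. We have
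\[
t_{ab}\mapsto\tfrac12(\xi_a\xi_b+\xi_b\xi_a)+[\eta_a,\eta_b]+D([\xi_a,\eta_b]+[\xi_b,\eta_a]).
\]
Let $u_{ab}$, $s_{ab}$, $l_{ab}$ be the products of $\prod_{c\ne a,b}\xi_c$ with $[\xi_a,\eta_b]$, $[\xi_a,\xi_b]$, $[\eta_a,\eta_b]$ respectively. By the PBW theorem, their only linear relations are $s_{ab}=-s_{ba}$ and $l_{ab}=l_{ba}$. Direct substitution gives the symbols
\begin{align*}
v(ab;c):=[\theta_a,\theta_b,\theta_c]&\longmapsto u_{ac}+u_{bc}-u_{ab}-u_{ba},\\
[\theta_a,\theta_b,\theta_c,\theta_e]&\longmapsto s_{ac}+s_{bc},\\
\delta(a,b,c,e):=t_{ab}t_{ce}-t_{ac}t_{be}&\longmapsto l_{ab}+l_{ce}-l_{ac}-l_{be}+(\text{terms in the }s_{ij}).
\end{align*}
For five distinct indices, the element
\begin{multline}\label{Delta}
\Delta(a;c,e)=\bigl(v(ab;c)-v(ab;e)\bigr)+\bigl(v(ab';c)-v(ab';e)\bigr)\\
-\bigl(v(bb';c)-v(bb';e)\bigr)
\end{multline}
has symbol $2(u_{ac}-u_{ae})$.

Over $\Q$, the first family of symbols therefore spans the same space as the differences $u_{ac}-u_{ae}$. The second spans all the $s_{ab}$. The $l$-parts of the third span the Specht module of shape $(d-2,2)$. Now undo the sign twist and apply Schur--Weyl duality. In every multidegree, the ranks of $\Gamma_d$ for odd $d$, of $\Sigma$, and of the image of $\mathfrak i$ in $\Gamma_d/\Sigma$ are at least those of
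\begin{equation}\label{ranks}
S_{(2,1^{d-3})}V\otimes V,\qquad S^2V\otimes\Lambda^{d-2}V,\qquad S_{(2,2,1^{d-4})}V,
\end{equation}
respectively. We shall repeatedly use the fact that an abelian group of rank at least $r$ with $r$ generators is free.

\subsection*{Odd degree}
Write the generators as $[a,b,c]\otimes\nu$ with $\nu\in\Lambda^{d-3}V$. By \eqref{rel5} with $u=[x,y][x,z]$,
\begin{equation}\label{oddrel}
\bigl([x,y,e]\otimes x\wedge z+[x,z,e]\otimes x\wedge y\bigr)\wedge e\wedge\nu'=0
\end{equation}
for $x,y,z,e\in V$ and $\nu'\in\Lambda^{d-6}V$.

Since $d-3\ge4$, a non-zero component has a simple variable, say $x_1$. Let $V'$ be the span of the other variables. The generators $[x_1,a,b]\otimes\nu$ span a quotient $B$ of $V'\otimes V'\otimes\Lambda^{d-3}V'$. The part of the first module in \eqref{ranks} that is linear in $x_1$ has the same ranks as
\[
(V'\otimes V'\otimes\Lambda^{d-3}V')\oplus S_{(2,1^{d-3})}V' .
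\]
The second summand has rank $d-2$ in the multilinear case, rank $1$ in multidegrees of type $(2,1,\dots,1)$, and rank $0$ otherwise.

Work modulo $B$ and omit $x_1$ from $\nu$. Put $z=x_1$ in \eqref{oddrel}, or polarize it in $e$ at $e,x_1$. This gives
\begin{equation}\label{oddrel2}
[x,y,e]\otimes x\wedge e\wedge\nu'=0,\qquad\bigl([x,y,e]\otimes x\wedge z+[x,z,e]\otimes x\wedge y\bigr)\wedge\nu'=0 .
\end{equation}

Suppose that some variable $x$ is repeated. By \eqref{oddrel2}, the element $[x,y,e]\otimes x\wedge z_1\wedge z_2\wedge\cdots$ is alternating in $y,e,z_1,z_2,\dots$. Such elements generate the component modulo $B$. Indeed, polarizing the first relation in $x$ and in $e$ expresses $[x,y,x]\otimes\nu$ through generators with $x$ in the exterior factor. So modulo $B$ the component is cyclic in type $(2,1,\dots,1)$ and zero otherwise. Comparing with the rank bound, we see that the component is free.

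In the multilinear case, \eqref{oddrel2} says that $v(ab;c)-v(a'b;c)$ is independent of $c$ and of $b$. Hence $v(ab;c)=h_a+h_b+g_c$ for suitable elements $h_a,g_c$, where we may take $h_2=0$. By the Jacobi identity, the sum of $2h_a+g_a$ over any three indices is zero. So $2h_a+g_a$ is a constant $\kappa$ with $3\kappa=0$, and
\[
v(ab;c)=h_a+h_b-2h_c+\kappa .
\]
Thus $B$ and lifts of $h_3,\dots,h_d$ generate a subgroup of index dividing $3$. By the rank bound, this subgroup is free and the symbol map is injective on it. The torsion subgroup is therefore the kernel of the symbol map, and its order divides $3$.

Taking $\{b,b'\}=\{4,5\}$ in \eqref{Delta}, put
\[
g=2v(12;3)-\Delta(1;3,2)-\Delta(2;3,1).
\]
Its symbol is zero. The product $[a_1,a_2,a_3][a_4,a_5]$ is skew-symmetric in all five arguments modulo $T^{(4)}$ \cite[Section 2]{Kr}. So all the $v(ab;c)$ are congruent modulo $T^{(4)}$, and $g$ is congruent to $2v(12;3)$. This is non-zero by \eqref{basis}. Proposition \ref{proper} follows for odd $d$.

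\subsection*{The subgroup $\Sigma$}
By \eqref{rel5}, the last entry of a $4$-commutator can be absorbed into the exterior factor. So $\Sigma$ is spanned by elements $[a,b,c]\otimes\nu$ with $\nu\in\Lambda^{d-3}V$. A non-zero component without a simple variable involves at most three variables, and is free by Theorem \ref{four}.

Suppose that $x_1$ is simple. We can move it into the $4$-commutator, so the component is spanned by the elements $[x_1,a,b]\otimes\nu$. Let $B'$ be the span of the elements $[a,b,x_1]\otimes\nu$. Modulo $B'$ we get a quotient of $S^2V'\otimes\Lambda^{d-3}V'$. By \eqref{ranks}, it remains to generate $B'$ by at most as many elements as the rank of $V'\otimes\Lambda^{d-2}V'$. The first relation in \eqref{rel5} gives
\[
\bigl([x,y,x_1]\otimes x\wedge z+[x,z,x_1]\otimes x\wedge y\bigr)\wedge\nu'=0 .
\]

If $x$ is repeated, the generator $[x,y,x_1]\otimes x\wedge z_1\wedge z_2\wedge\cdots$ is thus alternating in $y,z_1,z_2,\dots$. So $B'$ is cyclic in type $(2,1,\dots,1)$ and zero otherwise.

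In the multilinear case, the generators $q_{ab}=q_{ba}$ of $B'$, written in odd variables, satisfy $q_{ab}+q_{ce}=q_{ac}+q_{be}$. So the $d-1$ elements $q_{23},\dots,q_{2d},q_{34}$ generate $B'$.

These are the required numbers, so $\Sigma$ is torsion-free. This settles $d=6$, because all torsion lies in the image of $W_4$, which in $\Gamma_6$ is $\Sigma$.

\subsection*{Even degree $d\ge8$}
The torsion of $\Gamma_d/\Sigma$ lies in the image of $\mathfrak i/\mathfrak i^2$. Let $r$ be the rank of the third module in \eqref{ranks} in the given multidegree. It equals $d(d-3)/2$, $d-3$ and $1$ in types $(1^d)$, $(2,1^{d-2})$ and $(2,2,1^{d-4})$ respectively, and is zero otherwise. We claim that the component of $\mathfrak i/\mathfrak i^2$ is generated by $r$ elements and at most one further element $\zeta$ with $2\zeta=0$.

We need an observation on skew-symmetric arrays $(p_{ab})_{a\ne b}$ with at least four indices. Suppose that $p_{ab}-p_{ac}$ is independent of $a$. Then $p_{ab}=h_b+g_a$ for suitable $h_b,g_a$, and skew-symmetry forces
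\begin{equation}\label{array}
p_{ab}=h_b-h_a+\zeta,\qquad2\zeta=0,\qquad\zeta=p_{ab}+p_{bc}+p_{ca}.
\end{equation}

\emph{Case 1: some variable $x$ has degree at least $3$.} The generators are $\zeta=[x,a][x,b][x,c]\nu$, where $\nu$ is a non-empty product of $2$-commutators. Any two of the displayed commutators have product in $\mathfrak i$. So $\zeta$ is alternating in $a,b,c$ and the letters of $\nu$. It is also symmetric in $a,b$. The component is therefore zero except in type $(3,1^{d-3})$, where it is generated by one element $\zeta$ with $2\zeta=0$.

\emph{Case 2: two variables $x,y$ have degree $2$.} We have $[x,a][x,b][y,c][y,e]\in\mathfrak i^2$. The relation
\[
([x,y][a,b]+[x,a][y,b])([x,y][c,e]+[x,c][y,e])\in\mathfrak i^2
\]
eliminates the generators containing $[x,y]^2$. The remaining generators $[x,y][x,a][y,b]\nu$ are alternating in $a,b$ and the letters of $\nu$. So the component is cyclic, and it is zero except in type $(2,2,1^{d-4})$.

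\emph{Case 3: type $(2,1^{d-2})$.} The generators $p_{ab}=[x,\theta_a][x,\theta_b]$ are skew-symmetric. The hypothesis of \eqref{array} holds because
\[
([x,\theta_a]t_{a'e}-[x,\theta_{a'}]t_{ae})([x,\theta_b]t_{ce'}-[x,\theta_c]t_{be'})\in\mathfrak i^2 .
\]
There are $d-2$ indices, so $d-3$ differences $h_b-h_a$ and $\zeta$ suffice.

\emph{Case 4: the multilinear component.} It is generated by the elements $\delta$. Let $a,b,c,e\ge3$ and put $k_{ab}=t_{1a}t_{2b}-t_{12}t_{ab}$. Modulo all the $k_{ab}$,
\[
\delta(a,b,c,e)\,t_{12}=t_{1a}\,\delta(2,b,c,e)=t_{2a}\,\delta(1,b,c,e).
\]
So $\delta(a,b,c,e)$ is then independent of $a$ and, by its symmetries, of all four indices. The identities
\[
\delta(a,b,c,e)+\delta(a,c,b,e)=0,\qquad\delta(a,b,c,e)+\delta(a,c,e,b)+\delta(a,e,b,c)=0
\]
show that this constant is zero. Hence the $k_{ab}$ generate the component. For $p_{ab}=k_{ab}-k_{ba}$, the difference
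\[
p_{ab}-p_{ac}=\delta(2,b,c,e)-\delta(1,b,c,e)
\]
is independent of $a$. By \eqref{array}, we need only $\binom{d-2}2+(d-3)=r$ generators besides $\zeta$. This proves the claim.

By the rank bound, every torsion element of $\Gamma_d$ in the given multidegree lies in $\Sigma$ or, in Cases 1, 3 and 4, in $\zeta+\Sigma$. In each of these cases the full linearization of $\zeta$ is, up to sign, renumbering and an element of $\Sigma$, equal to
\[
\sum_{\pi\in\operatorname{Sym}\{4,5,6\}}\operatorname{sgn}(\pi)\,t_{1\pi(4)}t_{2\pi(5)}t_{3\pi(6)}\,t_{78}\cdots t_{d-1,d}.
\]
In $Q$, an ordered product of $\xi_1,\dots,\xi_d$ equals their symmetrized product plus $\frac12\sum s_{ab}$, summed over the pairs in which $\xi_a$ precedes $\xi_b$. It follows that the symbol of the displayed element is $s_{45}+s_{56}+s_{64}$, whose sum of coefficients is odd. The symbol of every multilinear element of $\Sigma$ has an even sum of coefficients.

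Thus no element of $\zeta+\Sigma$ has finite order. Since $\Sigma$ is torsion-free, this completes the proof of Proposition \ref{proper} and of Theorem \ref{five}.

\end{document}
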